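# Sharp convergence rates of the L1 scheme for time-fractional accretive and Bellman equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Error estimates for the L1 scheme rest on a time regularity that strongly nonlinear problems generally lack. We determine the order of the scheme when nothing is assumed about the solution. For every m-accretive operator in every Banach space, the order on graded meshes is $1-\alpha/2$, even for arbitrary initial data. This covers porous medium and Stefan problems, conservation laws and Isaacs equations. For Bellman equations, which may be degenerate and may contain obstacles, the order in the maximum norm is $1$. We show that no choice of mesh improves either order. The first is attained by a one-dimensional Hamilton–Jacobi equation.

## 1. Introduction

We consider the L1 discretization of the nonlinear evolution problem

$$\partial_t^\alpha u+Au\ni Lu+f(t),\quad 0<t\le T,\qquad u(0)=u_0. \tag{1.1}$$

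Here $A$ is an m-accretive operator in a real Banach space $X$, $L\ge0$ is a constant, and

$$\partial_t^\alpha u(t)=\frac1{\Gamma(1-\alpha)}\int_0^t(t-s)^{-\alpha}u'(s)\,ds,\qquad 0<\alpha<1,$$

is the Caputo derivative. Besides semilinear subdiffusion, (1.1) describes degenerate diffusion, shocks, and optimal control in media with memory.

For semilinear equations with smooth solutions, Li, Liao, Sun, Wang and Zhang [21] proved a discrete fractional Gronwall inequality and deduced error estimates on arbitrary time intervals. Later work treated the initial singularity and nonuniform meshes [15, 17, 23, 24], as well as quasilinear equations and schemes of higher order [16, 18]. These analyses estimate a truncation error. Their higher rates use bounds, assumed or proved, such as

$$\|u''(t)\|\le Ct^{\alpha-2}. \tag{1.2}$$

Such bounds fail for (1.1). For example, $(1-t^\alpha)_+$ solves a scalar obstacle problem.

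For $\alpha=1$, the substitute for (1.2) is the Crandall–Liggett theorem [9]. The implicit Euler method has order $1/2$ for every m-accretive $A$ and every $u_0\in D(A)$. Linear transport shows that this order is sharp, and that no rate holds for general initial data.

For $\alpha<1$, existence theory goes back to Crandall and Nohel [11] and Gripenberg [13], but much less is known about rates. Li and Salgado [22] obtained order $\alpha/2$ for a related scheme for convex gradient flows in Hilbert space. Giga, Liu and Mitake [12] proved convergence, without a rate, for fully nonlinear equations. We know of no earlier sharp rate for accretive operators in Banach spaces or for fractional Bellman equations.

We prove that the optimal worst-case error with $N$ steps is of order

$$N^{-(1-\alpha/2)}\ \text{ for m-accretive operators},\qquad N^{-1}\ \text{ for Bellman operators}.$$

Both rates hold at positive times for all $u_0\in X$. Since transport operators are Bellman operators, the second rate also shows a jump from order $1$ to order $1/2$ at $\alpha=1$.

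The main observation is that the distant part of the memory is a convolution with a smooth kernel, so differences in time can be moved from the solution to the kernel. This gives a smoothing effect for every accretive operator. For the first rate we combine it with doubling of the time variable, in the manner of Crandall and Evans [7]. For the second we compare the numerical solution with penalized chords of the exact solution.

Several ingredients are borrowed. Averaging supersolutions of convex equations is due to Krylov [19]; see also [3]. A gain from the nonlocal term at a maximum point is used in [2, 20]. Our Gronwall lemma follows the barrier method of Kopteva and Meng [17]. The idea of seeking extremal examples in the maximum norm was suggested by [4].

Section 2 states the results and Section 3 proves the error estimates. Section 4 contains the examples that prove sharpness, together with applications. Section 5 concludes.

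## 2. The L1 scheme and main results

Put $k_\beta(t)=t^{\beta-1}/\Gamma(\beta)$ for $t>0$ and $k_\beta(t)=0$ for $t\le0$. Unless stated otherwise, functions of time are extended to $t<0$ by their initial value. Then

$$\partial_t^\alpha v(t)=\int_0^\infty\big(v(t)-v(t-h)\big)\nu(h)\,dh,\qquad \nu(h)=\frac{\alpha\,h^{-1-\alpha}}{\Gamma(1-\alpha)}. \tag{2.1}$$

We use (2.1) also for functions whose past is not constant.

Given a mesh $0=t_0<\dots<t_N=T$ with steps $\tau_n=t_n-t_{n-1}$, let $\hat v$ be the piecewise linear interpolant of a sequence $(v^n)$. The L1 operator is

$$D_\tau^\alpha v^n:=\partial_t^\alpha\hat v(t_n)=\sum_{k<n}q_{nk}(v^n-v^k),\qquad q_{nk}>0,\qquad \sum_{k<n}q_{nk}=\frac{\tau_n^{-\alpha}}{\Gamma(2-\alpha)},$$

and the scheme is

$$D_\tau^\alpha U^n+AU^n\ni LU^n+f(t_n),\qquad U^0=u_0. \tag{2.2}$$

An operator $A\subset X\times X$ is *m-accretive* if $J_\lambda=(I+\lambda A)^{-1}$ is a nonexpansive map defined on all of $X$ for every $\lambda>0$. If $L\Gamma(2-\alpha)\tau_n^\alpha<1$, each step of (2.2) is one evaluation of a resolvent.

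We say that an m-accretive operator is of *Bellman type* if $X=C(S)$ for a compact Hausdorff space $S$, and each $J_\lambda$ is order preserving and convex:

$$J_\lambda(\theta v+(1-\theta)w)\le\theta J_\lambda v+(1-\theta)J_\lambda w,\qquad 0\le\theta\le1.$$

As in [11, 13], we define the solution through the Yosida approximation $A_\lambda=(I-J_\lambda)/\lambda$:

$$u(t)=\lim_{\lambda\to0}u_\lambda(t),\qquad u_\lambda=u_0+k_\alpha*\big(Lu_\lambda-A_\lambda u_\lambda+f(\cdot+\lambda)\big). \tag{2.3}$$

The shift in $f$ is only a convenience. The existence of the limit is part of Theorem 2.1.

Let $f$ be continuous on $[0,3T]$ and $C^1$ on $(0,3T]$; only its values on $[0,T]$ affect the result. We assume that for some $\mu\in[0,\alpha]$ and $B>0$, and all $0<t\le3T$,

$$\inf_{(v,w)\in A}\Big\{\|u_0-v\|+t^\alpha\big(\|w\|+L\|v\|\big)\Big\}\le Bt^\mu,\qquad \|f^{(j)}(t)\|\le Bt^{\mu-\alpha-j}\quad(j=0,1). \tag{2.4}$$

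Every $u_0\in X$ is admissible with $\mu=0$, and every $u_0\in D(A)$ with $\mu=\alpha$. The error estimates use the graded mesh

$$t_n=T(n/N)^r,\qquad r\ge1. \tag{2.5}$$

**Theorem 2.1.** *Let $A$ be m-accretive and assume (2.4). Then the limit (2.3) exists for every $t\in(0,T]$, and*

$$\|u(t)-u(s)\|\le CB\,(t-s)\,t^{\mu-1},\qquad 0\le s<t\le T. \tag{2.6}$$

*Let $0<p\le1-\alpha/2$ and $p<r(1-\alpha+\mu)$. Then on the mesh (2.5) with $N\ge N_0$,*

$$\|u(t_n)-U^n\|\le CB\,t_n^\mu\,n^{-p},\qquad 1\le n\le N. \tag{2.7}$$

*The constants $C$ and $N_0$ depend only on $\alpha,\mu,r,p$ and an upper bound for $LT^\alpha$.*

**Theorem 2.2.** *Suppose in addition that $A$ is of Bellman type, and that $f$ is $C^2$ on $(0,3T]$ and satisfies (2.4) for $j=2$. Then (2.7) holds whenever $0<p\le1$ and $p<r(1-\alpha+\mu)$.*

**Remark 1.** Let $p=1-\alpha/2$ in Theorem 2.1 and $p=1$ in Theorem 2.2. If $u_0\in D(A)$ and $r\ge p/\alpha$, the error is $O(N^{-p})$ at all time levels. For arbitrary $u_0\in X$ and $r>p/(1-\alpha)$, it is $O(N^{-p})$ at the final time. For $u_0\in D(A)$, the uniform mesh already gives order $1-\alpha/2$ at the final time.

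**Remark 2.** The constants do not depend on $X$ or $A$. The estimates therefore apply to any accretive spatial discretization, with no relation between the time step and the spatial mesh size.

Both orders are optimal, whatever the mesh.

**Theorem 2.3.** *Let $T=1$ and $L=0$. There are constants $B,c>0$, depending only on $\alpha$, such that the following hold for every mesh with $N$ steps.*

*(a) There is a periodic Hamilton–Jacobi equation $\partial_t^\alpha u=H(u_x)+f$ in one space dimension, with smooth $H$ and data satisfying (2.4) with $\mu=\alpha$, for which*

$$\|u(1)-U^N\|_\infty\ge cN^{-(1-\alpha/2)}.$$

*(b) There is a problem satisfying the assumptions of Theorem 2.2 with $\mu=\alpha$, for which*

$$\max_n\|u(t_n)-U^n\|\ge cN^{-1}.$$

## 3. Error analysis

By rescaling we take $T=B=1$. We prove the estimates for the regularized problem, with constants independent of $\lambda\in(0,1]$, and let $\lambda\to0$ at the end of Section 3.1. Thus we write $u$ for $u_\lambda$, $f$ for $f(\cdot+\lambda)$, and $U^n$ for the corresponding L1 solution. The shifted source is $C^1$ on $[0,2]$ and satisfies (2.4) there.

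Set $F=LI-A_\lambda$. We say that $\xi\in X^*$ *norms* $z$ if $\|\xi\|\le1$ and $\langle\xi,z\rangle=\|z\|$. Since $J_\lambda$ is nonexpansive,

$$\langle\xi,F(v)-F(w)\rangle\le L\|v-w\|\quad\text{if $\xi$ norms }v-w. \tag{3.1}$$

In the Bellman case $F$ is convex. Moreover, $v\le w+m$ with a constant $m\ge0$ implies $J_\lambda v\le J_\lambda w+m$. Hence

$$F(v)(x)-F(w)(x)\le L(v-w)(x)\quad\text{if $v-w$ has a nonnegative maximum at }x. \tag{3.2}$$

As $F$ is Lipschitz, $u$ is continuous on $[0,2]$, and $d(t)=\|u(t)-u(t-\delta)\|$ satisfies $d\le C_\lambda\,k_\alpha*(d+\delta+1_{(0,\delta)})$. Henry's inequality [14, Lemma 7.1.1] gives $d(t)\le C_\lambda\delta t^{\alpha-1}$. So $u$ is locally Lipschitz on $(0,2]$, and $\partial_t^\alpha u=F(u)+f$ holds at every $t\in(0,2]$ in the form (2.1).

The analysis rests on two lemmas, whose proofs are given in Section 3.3.

**Lemma 3.1.** *Let $\gamma>\alpha-1$, $G\ge0$, $N\ge N_0$ and $y^0=0$. Suppose that for each $n=1,\dots,m$ at least one of the inequalities*

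$$y^n\le Gt_n^\gamma,\qquad D_\tau^\alpha y^n\le Ly^n+Gt_n^{\gamma-\alpha}$$

*holds. Then $y^n\le CGt_n^\gamma$ for $1\le n\le m$.*

**Lemma 3.2.** *For $0<t\le2$ and $\delta>0$:*

*(i) $\|u(t)-u_0\|\le Ct^\mu$, and $\|U^n-u_0\|\le Ct_n^\mu$ if $N\ge N_0$;*

*(ii) $\|u(t)-u(t-\delta)\|\le C\delta t^{\mu-1}$;*

*(iii) under the assumptions of Theorem 2.2, $2u(t-\delta)-u(t)-u(t-2\delta)\le C\delta^2t^{\mu-2}$.*

We now fix some notation. Put

$$\varepsilon_n=t_n^\mu n^{-p}=N^{-p}t_n^\gamma,\qquad\gamma=\mu-p/r>\alpha-1.$$

The steps are nondecreasing and $\tau_n\le rt_n/n$. In the rest of this paragraph and the next two, $t=t_n$ and $\tau=\tau_n$, with $n\ge4r$.

*Recent past.* For $0<h\le t/2$, let $t_i$ run over the two endpoints of the step containing $t-h$. Let $\theta_i$ be the interpolation weights and $e_i=t_i-(t-h)$. Then $t_i\ge t/4$, $|e_i|\le\tau$, and

$$\sum\theta_ie_i=0,\qquad\sum\theta_i(t-t_i)=h,\qquad\sum\theta_ie_i^2\le\vartheta(h):=\tau\min(h,\tau). \tag{3.3}$$

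We have $\int_0^\infty\vartheta\nu\,dh=C\tau^{2-\alpha}$ and $\int_0^{t/2}(h/t)\nu\,dh=Ct^{-\alpha}$. Any sequence $c_i$ proportional to a fixed power of $t_i$ satisfies

$$c_i\le c_n\big(1+C(t-t_i)/t\big). \tag{3.4}$$

*Distant past.* Fix a smooth function $\chi$ with $0\le\chi\le1$, $\chi=0$ on $(-\infty,1/2]$ and $\chi=1$ on $[1,\infty)$. Put $\nu_\rho(h)=\chi(h/\rho)\nu(h)$. Then $\int\nu_\rho\ge c\rho^{-\alpha}$ and $\int|\nu_\rho^{(j)}|\le C\rho^{-\alpha-j}$. By Lemma 3.2(i),

$$\big\|\big(\nu_\rho*(u-u_0)\big)^{(j)}(s)\big\|\le Ct^\mu\rho^{-\alpha-j},\qquad s\le\min(2t,2),\quad j=1,2. \tag{3.5}$$

This holds for any $t\in(0,2]$. Write $\nu_*=\nu_{t/2}$. Since $\gamma>-1$, we have $\sum_{k\le n}\tau_k\varepsilon_k\le Ct\varepsilon_n$. So if a function $e$ vanishes for $s\le0$ and $|e|\le C\varepsilon_k$ on the $k$th step, then

$$\int|e(t-h)|\,\nu_*(h)\,dh\le C\varepsilon_nt^{-\alpha}. \tag{3.6}$$

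By Lemma 3.2(ii), this applies to $e=\|\hat u-u\|$, where $\hat u$ interpolates the values $u(t_k)$.

### 3.1. Proof of Theorem 2.1

Let $c_n=t_n^{\mu-2}n^p$, $M^0=0$, and

$$M^n=\max_{|s-t_n|\le t_n/2}\Big(\|U^n-u(s)\|-c_n(s-t_n)^2\Big).$$

Then $\|U^n-u(t_n)\|\le M^n\le Ct_n^\mu$. In particular $M^n\le C\varepsilon_n$ for $n$ below any fixed $n_0$. By Lemma 3.1 it suffices to show that

$$D_\tau^\alpha M^n\le LM^n+C\varepsilon_nt_n^{-\alpha}\qquad(n\ge n_0). \tag{3.7}$$

Write $t=t_n$, and let $s=t+\delta$ be a maximizer. Comparison with the choice $s=t$ gives $c_n\delta^2\le C|\delta|t^{\mu-1}$. Hence

$$|\delta|+\tau\le Ctn^{-p},\qquad c_n(|\delta|+\tau)^2\le C\varepsilon_n.$$

Choose $n_0$ so large that $|\delta|+\tau\le t/8$. Let $\xi$ norm $U^n-u(s)$. By (3.1) and (2.4),

$$\langle\xi,D_\tau^\alpha U^n-\partial_t^\alpha u(s)\rangle\le L(M^n+c_n\delta^2)+\|f(t)-f(s)\|\le LM^n+C\varepsilon_nt^{-\alpha}.$$

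By (2.1), the left side equals $D_\tau^\alpha M^n+\int_0^\infty\Phi\nu\,dh$, where

$$\Phi(h)=c_n\delta^2+\hat M(t-h)-\langle\xi,\hat U(t-h)-u(s-h)\rangle.$$

We split $\nu=(\nu-\nu_*)+\nu_*$.

For $h\le t/2$, the time $s-h$ is admissible in the definition of $M^i$, because $|s-h-t_i|=|\delta-e_i|\le t_i/2$. By (3.3) and (3.4),

$$\|\hat U(t-h)-u(s-h)\|\le\hat M(t-h)+\sum\theta_ic_i(\delta-e_i)^2\le\hat M(t-h)+c_n\delta^2+c_n\vartheta(h)+C\varepsilon_n\frac ht.$$

Therefore

$$\int\Phi\,(\nu-\nu_*)\,dh\ge-Cc_n\tau^{2-\alpha}-C\varepsilon_nt^{-\alpha}\ge-C\varepsilon_nt^{-\alpha}\big(n^{2p+\alpha-2}+1\big).$$

The last factor is bounded because $p\le1-\alpha/2$.

For the distant past we use $\|\hat U-\hat u\|\le\hat M$, which gives

$$\Phi(h)\ge-\|\hat u-u\|(t-h)-\langle\xi,u(t-h)-u(s-h)\rangle.$$

We integrate against $\nu_*$, using (3.6) for the first term and (3.5) for the second:

$$\int\Phi\,\nu_*\,dh\ge-C\varepsilon_nt^{-\alpha}-C|\delta|t^{\mu-1-\alpha}\ge-C\varepsilon_nt^{-\alpha}.$$

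This proves (3.7), and hence (2.7) for the regularized problem.

It remains to let $\lambda\to0$. For $\kappa>0$, the nonexpansive maps

$$(I+\kappa A_\lambda)^{-1}=\frac{\lambda I+\kappa J_{\lambda+\kappa}}{\lambda+\kappa}$$

converge pointwise to $J_\kappa$; see [1] for these standard facts. By induction on $n$, the regularized L1 solution on a fixed mesh converges to the solution of (2.2). Consequently

$$\limsup_{\lambda,\lambda'\to0}\|u_\lambda(T)-u_{\lambda'}(T)\|\le CN^{-p}\quad\text{for every }N\ge N_0,$$

so $u_\lambda(T)$ converges. The same argument applies with any $t\in(0,T]$ in place of $T$. Now (2.7) and Lemma 3.2(ii) pass to the limit, and the latter gives (2.6). ∎

### 3.2. Proof of Theorem 2.2

We again work with the regularized problem and pass to the limit as above. By Lemma 3.2(iii), $u(\cdot)(x)$ is semiconvex. Precisely, for $0<s_1<s<s_2\le2$, the value $u(s)$ exceeds the chord over $[s_1,s_2]$ by at most

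$$Cs_1^{\mu-2}(s-s_1)(s_2-s). \tag{3.8}$$

**Step 1: the bound on $u-U$.** Let $y^n=\max_S(u(t_n)-U^n)_+$, so that $y^n\le Ct_n^\mu$. Suppose that $n\ge4r$ and that $y^n>0$ is attained at $x$. By (3.2),

$$D_\tau^\alpha y^n\le Ly^n+\int_0^\infty(u-\hat u)(t-h)(x)\,\nu(h)\,dh.$$

For $h\le t/2$, (3.8) gives $(u-\hat u)(t-h)\le Ct^{\mu-2}\vartheta(h)$. Together with (3.6), this bounds the integral by

$$Ct^{\mu-2}\tau^{2-\alpha}+C\varepsilon_nt^{-\alpha}\le C\varepsilon_nt^{-\alpha}.$$

Lemma 3.1 yields $u(t_n)-U^n\le C\varepsilon_n$.

**Step 2: a barrier made of chords.** For $a,b>0$ write $\sigma=a+b$ and

$$I_{a,b}v(t)=\frac{b\,v(t-a)+a\,v(t+b)}{\sigma}.$$

By (3.8) there is $\Lambda>0$ such that

$$I_{a,b}u(t)\ge u(t)-\tfrac12\Lambda t^{\mu-2}\sigma^2\qquad(\sigma\le t/2,\ t\le1).$$

Let $K\ge1$ be a constant to be chosen. From now on $c,C,C_0,\dots$ are independent of $K$, while $C_K$ and $n_0$ may depend on it. Put

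$$\beta=\frac{2(1-\alpha)}{2+\alpha}\in(0,1),\qquad d_n=Kt_nn^{-p},\qquad E_n=K\varepsilon_n=t_n^{\mu-1}d_n,$$

and define the penalties

$$P_n(a,b)=E_n\Big(\frac{d_n}{\sigma}\Big)^\beta\frac{\sigma^2}{ab}=E_nd_n^\beta\sigma^{1-\beta}\Big(\frac1a+\frac1b\Big),\qquad R_n(a,b)=\Lambda t_n^{\mu-2}\sigma^2.$$

The barrier is given by $V^0=u_0$ and

$$V^n(x)=\min_{a,b>0,\ \sigma\le t_n/2}\Big(I_{a,b}u(t_n)(x)+P_n(a,b)+R_n(a,b)\Big).$$

The minimum is attained, since $P_n\to\infty$ as $\min(a,b)\to0$. The choice $a=b=\min(d_n,t_n/4)$ and Lemma 3.2(ii) show that

$$u(t_n)\le V^n\le u(t_n)+C_K\varepsilon_n. \tag{3.9}$$

When $d_n\le t_n/4$, the last term can be replaced by $C_0E_n$.

Now let $y^n=\max_S(U^n-V^n)_+$, so that $y^n\le Ct_n^\mu$. By (3.9) and Lemma 3.1, it suffices to prove

$$D_\tau^\alpha y^n\le Ly^n+C_K\varepsilon_nt_n^{-\alpha}\qquad\text{if }n\ge n_0\text{ and }y^n>0. \tag{3.10}$$

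Let $y^n$ be attained at $x$, and $V^n(x)$ at $(a,b)$. We drop the index $n$ from $t,\tau,d,E$, and write

$$P=P_n(a,b),\qquad R=R_n(a,b),\qquad m=\min(a,b),\qquad q=\sigma/d.$$

For $n\ge n_0$, the choice of $\Lambda$ gives

$$P+R/2\le V^n(x)-u(t)(x)\le C_0E.$$

Thus $\sigma^2\le Ctd$, and so $\sigma\le t/16$ if $n_0$ is large. Since $\sigma^2/(ab)\ge\sigma/m\ge1$, we also obtain

$$Eq^{-\beta}\le P\le C_0E,\qquad q\ge c,\qquad m\ge c\,d\,q^{1-\beta}\ge cd. \tag{3.11}$$

As $\tau\le rd/K$, we have $\tau\le m/2$ for large $K$.

**Step 3: the inequality at the maximum.** Put $w_j(s)=I_{ja,jb}u(s)(x)$ for $j=1,2$. The function $U^n-I_{a,b}u(t)$ has its maximum $y^n+P+R>0$ at $x$. By convexity of $F$,

$$\partial_t^\alpha w_1(t)\ge F(I_{a,b}u(t))(x)+I_{a,b}f(t)(x).$$

Hence (3.2) gives

$$D_\tau^\alpha U^n(x)-\partial_t^\alpha w_1(t)\le L(y^n+P+R)+C\sigma^2t^{\mu-\alpha-2}\le Ly^n+CEt^{-\alpha}.$$

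Since $\hat U\le\hat y+\hat V$, the left side is at least $D_\tau^\alpha y^n+\int_0^\infty\Psi\nu\,dh$, where

$$\Psi(h)=w_1(t-h)+P+R-\hat V(t-h)(x).$$

So (3.10) will follow from

$$\int_0^\infty\Psi\nu\,dh\ge-C_K\varepsilon_nt^{-\alpha}. \tag{3.12}$$

**Step 4: lower bounds for $\Psi$.** By (3.9) and Lemma 3.2(ii), $\hat V-u\le C_K\varepsilon_k$ on the $k$th step. We apply (3.6) to $(\hat V-u)_+$, and (3.5) with $j=2$ to $w_1-u$. This gives

$$\int\Psi\nu_*\,dh\ge-C\sigma^2t^{\mu-2-\alpha}-C_K\varepsilon_nt^{-\alpha}\ge-C_K\varepsilon_nt^{-\alpha}. \tag{3.13}$$

For $h\le t/2$ and $j\in\{1,2\}$, we test the minimum defining $V^i$ with the pair $(ja+e_i,\,jb-e_i)$. This is admissible, because $|e_i|\le m/2$ and $j\sigma\le t/8\le t_i/2$.

Both nodes $t_i$ then use the same chord, namely the one over $[t-h-ja,\,t-h+jb]$. A chord is affine, so its two nodal values interpolate exactly to $w_j(t-h)$. For the penalties we use (3.3), (3.4), and the inequality $(1+z)^{-1}\le1-z+2z^2$ for $z\ge-1/2$. The result is

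$$\hat V(t-h)(x)\le w_j(t-h)+j^{-\beta}P+j^2R+\mathcal E(h),\qquad \mathcal E(h)=C\frac{P}{m^2}\vartheta(h)+CE\frac ht. \tag{3.14}$$

The total loss is

$$\int_0^{t/2}\mathcal E\nu\,dh\le C_1P\frac{\tau^{2-\alpha}}{m^2}+CEt^{-\alpha}. \tag{3.15}$$

To offset it, we use the longer chord on part of the kernel. Fix a nonzero $\varphi\in C_c^\infty(1/2,1)$ with $0\le\varphi\le\nu$. For $0<\rho\le t/4$, put $\tilde\nu(h)=\rho^{-1-\alpha}\varphi(h/\rho)$. Then $0\le\tilde\nu\le\nu-\nu_*$, and $\int\tilde\nu=c\rho^{-\alpha}$. By Lemma 3.2(ii),

$$\|(\tilde\nu*u)''\|\le C\rho^{-1-\alpha}t^{\mu-1}\quad\text{on }[t-2a,\,t+2b].$$

Also $R\le\Lambda\sigma^2t^{\mu-1}/\rho$. Therefore

$$\int\Big((w_1-w_2)(t-h)+(1-2^{-\beta})P-3R\Big)\tilde\nu(h)\,dh\ge\rho^{-\alpha}\Big(2c_2P-C_2\frac{\sigma^2t^{\mu-1}}{\rho}\Big). \tag{3.16}$$

**Step 5: the choice of $\rho$ and $K$.** Set

$$\rho=\frac{C_2\sigma^2t^{\mu-1}}{c_2P},$$

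so that the right side of (3.16) equals $c_2P\rho^{-\alpha}$. By (3.11), $\rho\le Cdq^{2+\beta}$. Since $\alpha(2+\beta)=2(1-\beta)$,

$$\frac{\tau^{2-\alpha}\rho^\alpha}{m^2}\le C\Big(\frac\tau d\Big)^{2-\alpha}q^{\alpha(2+\beta)-2(1-\beta)}\le CK^{\alpha-2}.$$

We fix $K$ so large that $\tau\le m/2$ and $C_1\tau^{2-\alpha}/m^2\le c_2\rho^{-\alpha}$.

If $\rho\le t/4$, we use (3.14) with $j=2$ against $\tilde\nu$, and with $j=1$ against $\nu-\nu_*-\tilde\nu$. The gain (3.16) then absorbs the first term of (3.15).

If $\rho>t/4$, we use only $j=1$. The first term of (3.15) is then at most $c_2P\rho^{-\alpha}\le CEt^{-\alpha}$.

In both cases $\int\Psi(\nu-\nu_*)\,dh\ge-CEt^{-\alpha}$. Together with (3.13), this proves (3.12). ∎

### 3.3. Proofs of the lemmas

*Proof of Lemma 3.1.* Let $a=t_l$, where $l\ge2r$ is a fixed integer to be chosen and $N\ge l$. With $\theta=r/l$, we have $\tau_k\le\theta(t_k+a)$ for all $k$. Define on $\mathbb R$

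$$\psi(s)=\sum_{j\ge0}L^jk_{1+\gamma+j\alpha}(s+a).$$

For $s>-a$, this function satisfies

$$\partial_t^\alpha\psi=L\psi+k_{1+\gamma-\alpha}(s+a).$$

The last term is positive because $\gamma>\alpha-1$. On $[0,1]$, $\psi$ is comparable to $(s+a)^\gamma$, and $|\psi''|\le C(s+a)^{\gamma-2}$.

For $0\le s\le t_n$, the interpolation error of $\psi$ at $s$ is therefore at most

$$C\theta\,(s+a)^{\gamma-1}\min\big(\theta(s+a),\,t_n-s\big).$$

We integrate this against $\nu(t_n-s)$, splitting at $s+a=(t_n+a)/2$. The integral is at most $C\theta^{2-\alpha}(t_n+a)^{\gamma-\alpha}$.

Put $z^0=0$ and $z^n=\psi(t_n)$ for $n\ge1$. In (2.1), lowering the past of a function increases its derivative. So for $l$ large,

$$D_\tau^\alpha z^n-Lz^n\ge c\,(t_n+a)^{\gamma-\alpha}.$$

Since $t_n\le t_n+a\le(1+l^r)t_n$, it follows that $z^n$ is comparable to $t_n^\gamma$ and that $D_\tau^\alpha z^n-Lz^n\ge ct_n^{\gamma-\alpha}$.

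Finally, take $N_0$ so large that $\sum_kq_{nk}>L$. As $q_{nk}>0$, induction on $n$ gives $y^n\le CGz^n$ under either alternative. ∎

*Proof of Lemma 3.2.* (i) Fix $t_*\in(0,2]$, and choose $(v,w)\in A$ with

$$\|u_0-v\|+t_*^\alpha(\|w\|+L\|v\|)\le2t_*^\mu.$$

Since $\|A_\lambda v\|\le\|w\|$, we have $\|F(v)\|\le2t^{\mu-\alpha}$ for $0<t\le t_*$. By (2.1) and (3.1), the function $y=\|u-v\|$ satisfies

$$\partial_t^\alpha y\le Ly+3t^{\mu-\alpha}\quad\text{on }(0,t_*].$$

Convolution with $k_\alpha$ and Henry's inequality give $y(t_*)\le Ct_*^\mu$. For the discrete bound, take $t_*=t_n$ and apply Lemma 3.1 with $\gamma=\mu$ to $y^k=\|U^k-v\|-\|u_0-v\|$, $k\le n$.

(ii) and (iii). We treat both at once, with $j=1$ and $j=2$ respectively:

$$j=1:\quad z(t)=u(t)-u(t-\delta),\qquad y=\|z\|;$$

$$j=2:\quad z(t)=u(t-\delta)-\tfrac12\big(u(t)+u(t-2\delta)\big),\qquad y=\max_Sz_+.$$

Let $t$ maximize $t^{j-\mu}y(t)$ on $[0,2]$. We may assume that the maximum is positive, and we must bound it by $C\delta^j$. If $t\le4\delta$, this follows from (i).

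Suppose $t>4\delta$. If $j=1$, let $\xi$ norm $z(t)$. If $j=2$, let $\xi$ be evaluation at a maximum point of $z(t)$. By (3.1), or by convexity and (3.2),

$$\langle\xi,\partial_t^\alpha z(t)\rangle\le Ly(t)+C\delta^jt^{\mu-\alpha-j}. \tag{3.17}$$

Take $\rho=\kappa t$ with $0<\kappa\le1/2$. For $h\le\rho$, the choice of $t$ gives

$$\langle\xi,z(t-h)\rangle\le y(t-h)\le y(t)(1+Ch/t).$$

Moreover, $\nu_\rho*z$ is a $j$th difference of $\nu_\rho*(u-u_0)$, so (3.5) applies to it. Splitting $\nu=(\nu-\nu_\rho)+\nu_\rho$, we find

$$\langle\xi,\partial_t^\alpha z(t)\rangle\ge\big(c\kappa^{-\alpha}-C\kappa^{1-\alpha}\big)t^{-\alpha}y(t)-C\kappa^{-\alpha-j}\delta^jt^{\mu-\alpha-j}.$$

Fix $\kappa$ so small that the bracket exceeds $2^\alpha L+1$. Comparison with (3.17) gives $y(t)\le C\delta^jt^{\mu-j}$. ∎

## 4. Examples

The first two examples prove Theorem 2.3. In both, $T=1$, $L=0$, and the mesh is arbitrary. By Theorem 2.1, the exact solution is the limit of L1 solutions on uniform meshes.

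**Example 1 (a Hamilton–Jacobi equation).** We first record two facts about $D_\tau^\alpha$. The function $g=k_{1+\alpha}$ is concave on $[0,1]$, is at most $2$ there, and satisfies $\partial_t^\alpha g=1$. Hence $D_\tau^\alpha g(t_n)\ge1$, and for a constant $G\ge0$,

$$y^0=0,\quad D_\tau^\alpha y^n\le G\quad\Longrightarrow\quad y^n\le2G. \tag{4.1}$$

The second fact is

$$y^0=0,\quad D_\tau^\alpha y^n=G_n\ge0\quad\Longrightarrow\quad y^N\ge\frac1{6\Gamma(\alpha)}\sum_j\tau_jG_j. \tag{4.2}$$

To prove it, fix $j$ and put $\psi(t)=g(t-t_j+\tau_j/2)-g(t-t_j)$. For $t>t_j$, this function is convex and satisfies $\partial_t^\alpha\psi=0$. Let $z^n=\psi(t_n)$ for $n\ne j$, and $z^j=2\psi(t_j)$. Then $\hat z\ge\psi$, so $D_\tau^\alpha z^n\le0$ for $n\ne j$. Also

$$D_\tau^\alpha z^j=\frac{2^{1-\alpha}}{\Gamma(2-\alpha)\Gamma(1+\alpha)}\le3,\qquad z^N\ge\frac{\tau_j}{2\Gamma(\alpha)}.$$

Superposition over $j$ and comparison give (4.2).

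*The equation.* Let $\theta\in(0,1/2]$ and $\eta\in(0,1)$ be small constants, and set

$$\ell=\theta/N,\qquad\kappa=\ell^{1-\alpha/2},\qquad\mathcal J=\{j:\tau_j\ge\ell\}.$$

Then $\sum_{j\in\mathcal J}\tau_j\ge1/2$. Fix a nonzero $b\in C_c^\infty(-1,0)$ with $b\ge0$ and $|b|,|b'|,|b''|\le1$. Define on $\mathbb R$

$$\zeta(s)=-\frac{\eta\ell^2}{\kappa}\sum_{j\in\mathcal J}b\Big(\frac{s-t_j}{\ell}\Big),\qquad H=\partial_t^\alpha\zeta.$$

The bumps have disjoint supports, $\zeta\le0$, and $\zeta$ vanishes at every node. From (2.1) we obtain, with $C_0$ and $c_0$ depending only on $\alpha$,

$$|\zeta|\le\eta\kappa\ell^\alpha,\qquad|\zeta'|\le\eta\ell/\kappa,\qquad|H|\le C_0\eta\kappa,\qquad|H'|\le C_0\eta\kappa/\ell,$$

$$H(t_n)\ge0\ \text{ for all }n,\qquad H(t_j)\ge c_0\eta\kappa\ \text{ for }j\in\mathcal J.$$

We require $8C_0\eta\le1$. Fix a smooth $4$-periodic function $\phi$ with $\phi(x)=x$ on $[-1,1]$, and consider

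$$\partial_t^\alpha u=H(u_x)+k_{2-\alpha}(t)\phi(x),\qquad u_0=\kappa\phi^2.$$

The operator $Av=-H(v_x)$, understood in the viscosity sense, is m-accretive in $C(\mathbb R/4\mathbb Z)$ [10]. Condition (2.4) holds with $\mu=\alpha$ and with $B$ depending only on $\alpha$.

On any mesh, $D_\tau^\alpha t_n=k_{2-\alpha}(t_n)$. The viscosity inequalities at the extrema of $U^n-u_0-t_n\phi$, together with (4.1), therefore give

$$|U^n-u_0-t_n\phi|\le2C_0\eta\kappa\le\kappa/4. \tag{4.3}$$

*The numerical solution is large.* Let $y^0=0$ and $D_\tau^\alpha y^n=H(t_n)$. By (4.1), $y^n\le\kappa/4$. The functions

$$W^n(x)=xt_n+y^n$$

solve the scheme exactly on $(-1,1)$. We have $W^0\le u_0$, and (4.3) gives $W^n\le U^n$ at $x=\pm1$.

At a positive maximum of $W^n(x)-U^n(x)$ over $n$ and $|x|\le1$, we would have $D_\tau^\alpha(W-U)^n(x)>0$. This contradicts the supersolution property of $U^n$. So $W^n\le U^n$, and (4.2) yields

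$$U^N(0)\ge y^N\ge c_1\eta\kappa,\qquad c_1=\frac{c_0}{12\Gamma(\alpha)}. \tag{4.4}$$

*The exact solution is small.* For $|x|\le1$ and $t\in\mathbb R$, put

$$\bar u(x,t)=xt_++2\kappa x^2+\zeta(t+4\kappa x)+\eta\kappa\ell^\alpha+5C_0\eta^2\kappa\,g(t).$$

For $t>0$, the derivative $\bar u_x$ differs from $t+4\kappa x$ by at most $4\eta\ell$. The bound on $H'$ then gives

$$\partial_t^\alpha\bar u-H(\bar u_x)-k_{2-\alpha}(t)x\ge C_0\eta^2\kappa>0. \tag{4.5}$$

Let $\tilde U$ be the L1 solution of the same equation on a fine uniform mesh. We have $\bar u\ge u_0$ for $t\le0$, and (4.3) gives $\bar u\ge\tilde U$ at $x=\pm1$.

Suppose that $\tilde U-\bar u$ has a positive maximum over the nodes and $|x|\le1$. At that point,

$$D_\tau^\alpha\tilde U\le H(\bar u_x)+k_{2-\alpha}(t)x,\qquad D_\tau^\alpha\tilde U\ge\partial_t^\alpha\bar u-o(1)$$

as the mesh is refined. The second inequality holds because interpolation is exact for $xt$, lowers $g$, and is consistent for the smooth function $\zeta$. This contradicts (4.5) on sufficiently fine meshes. Passing to the limit,

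$$u(0,1)\le\bar u(0,1)\le\eta\kappa\,(\ell^\alpha+10C_0\eta).$$

Choose $\theta$ and $\eta$ with $\theta^\alpha\le c_1/4$ and $10C_0\eta\le c_1/4$. By (4.4),

$$U^N(0)-u(0,1)\ge\tfrac12c_1\eta\kappa=cN^{-(1-\alpha/2)}.$$

This proves Theorem 2.3(a). ∎

The Hamiltonian depends on the mesh. Given one mesh for each $N$, however, the $\ell^\infty$-product of these equations is a single m-accretive problem, with $u_0\in D(A)$, for which the lower bound holds for every $N$.

**Example 2 (an obstacle problem).** Choose $n$ with $\tau_n\ge1/N$, and put

$$\delta=4^{-1/\alpha}\tau_n,\qquad t_*=t_n-\delta,\qquad\Lambda=\frac{\tau_n^{-\alpha}}{\Gamma(2-\alpha)}.$$

On $\mathbb R^2$ with the maximum norm, let

$$A(v_1,v_2)=\big\{(w,\ \Lambda(v_2-v_1)):w\le0,\ wv_1=0\big\}\qquad(v_1\ge0).$$

Its resolvent is

$$J_\lambda v=\Big((v_1)_+,\ \frac{v_2+\lambda\Lambda(v_1)_+}{1+\lambda\Lambda}\Big),$$

so $A$ is of Bellman type. Take $u_0=(t_*,t_*)$ and $f=-k_{2-\alpha}(t)\,(1,1)$. Then $0\in Au_0$, and the assumptions of Theorem 2.2 hold with $\mu=\alpha$.

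On any mesh, the first component of the L1 solution is $(t_*-t_k)_+$. Write the second component as $t_*-t_k+Z^k$. Then

$$D_\tau^\alpha Z^k=\Lambda\big((t_k-t_*)_+-Z^k\big),\qquad Z^k\ge0.$$

On the given mesh, $Z^k=0$ for $k<n$, and $Z^n=\delta/2$.

On fine meshes we compare $Z$ with the $C^1$ function $\Lambda k_{2+\alpha}(t-t_*)$, whose Caputo derivative is $\Lambda(t-t_*)_+$. The limit $z$ therefore satisfies

$$z(t_n)\le\frac{\Lambda\delta^{1+\alpha}}{\Gamma(2+\alpha)}=\frac{\delta}{4\Gamma(2-\alpha)\Gamma(2+\alpha)}\le\frac\delta3.$$

The error at $t_n$ is at least $\delta/6\ge c/N$. This proves Theorem 2.3(b). ∎

**Example 3 (applications).** Theorem 2.1 gives order $1-\alpha/2$ for the following operators.

- In $L^1(\Omega)$, the operator $Av=-\Delta\varphi(v)$ with homogeneous Dirichlet conditions, where $\varphi$ is a maximal monotone graph through the origin [5]. This includes porous medium, fast diffusion and Stefan problems.
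- In $L^1(\mathbb R^d)$, the operator $Av=\operatorname{div}\mathbf g(v)$ with $\mathbf g\in C^1$, in the entropy sense [6].
- In $C(\mathbb T^d)$, Hamilton–Jacobi and Isaacs operators in the viscosity sense [8, 10].

If $G:X\to X$ is Lipschitz with constant $L$, then $A+LI-G$ is m-accretive. So a Lipschitz reaction term, as in [21], may be added in each case.

Theorem 2.2 gives order $1$ in $C(\mathbb T^d)$ for

$$\partial_t^\alpha u=\sup_{c}\Big\{\operatorname{tr}\big(\sigma_c\sigma_c^{\mathsf T}D^2u\big)+b_c\cdot\nabla u+\ell_c\Big\}+Lu+f,$$

where $\sigma_c,b_c,\ell_c$ are bounded and Lipschitz in $x$, uniformly in the control $c$. Indeed, $J_\lambda v$ is the value function of a discounted control problem. It is thus a supremum of affine, order preserving functions of $v$. No ellipticity is required, and optimal stopping may be included.

## 5. Conclusions

We have determined the order of the L1 scheme for nonlinear problems with no assumption on the regularity of the solution. It is $1-\alpha/2$ for m-accretive operators and $1$ for operators of Bellman type. Graded meshes attain these orders at positive times for arbitrary initial data, and no mesh improves them.

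The results have three limitations. They concern the time discretization only. The constants are not uniform as $\alpha\to1$, which is unavoidable for rough data and in Theorem 2.2. Finally, the lower bound in Theorem 2.3(a) uses the maximum norm and Hamiltonians that are not uniformly Lipschitz, so it does not exclude better rates for narrower classes of problems.
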